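# Self-sustained oscillations in the nonlinear voltage-conductance kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear voltage-conductance equation for excitatory integrate-and-fire networks has time-periodic solutions, as observed numerically by Cáceres, Carrillo and Tao. For suprathreshold input and small noise we find an explicit critical ratio of coupling to noise. Below it, the steady state is nonlinearly exponentially stable. For every ratio above it, the steady state is unstable and a periodic solution exists. Near the threshold, under an explicit and mild condition, this solution is an exponentially attracting limit cycle. We treat the original equation, with its leak, its boundary condition of changing type, and firing-rate feedback in both drift and diffusion.

## 1. Introduction

### 1.1 The problem and previous results

The model of Cai, Tao, Shelley and McLaughlin [3] describes the probability density $p(t,v,g)$ of neurons with voltage $v\in(0,V_F)$ and conductance $g>0$:

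$$\partial_tp+\partial_v(Jp)+\frac1\sigma\partial_g\big[(g_0+g_1N-g)p-(a_0+a_1N)\partial_gp\big]=0,\qquad J=g(V_E-v)-g_Lv.\tag{1}$$

Here $0<V_F<V_E$ and $g_L,\sigma,g_0,a_0>0$. The bracket vanishes at $g=0$. The flux $Jp$ takes the same value at $v=0$ and $v=V_F$, and this value is zero for $g<g_F:=g_LV_F/(V_E-V_F)$. The equation is nonlinear through the firing rate
$$N(t)=\int_0^\infty (Jp)(t,V_F,g)\,dg .$$

Periodic solutions of (1) were observed numerically in [2]. Explaining them is a stated motivation of [4, 9, 10]. The following is known; see also the survey [5].

- Perthame and Salort [19] constructed steady states and proved a priori bounds.
- For the linear equation, Dou, Perthame, Salort and Zhou [10] proved that the steady state is bounded and attracting. Dou, Kong, Xu and Zhou [9] obtained an exponential rate.
- Fonte Sánchez and Mischler [11] constructed solutions for weak coupling and proved exponential stability for the linear equation with frozen firing rate. Fonte Sánchez, Mischler and Salort [12] constructed weak solutions for all couplings.
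- Carrillo, Dou and Zhou [4] showed that a simplified model without leak has no periodic solutions, and inferred that the leak must be responsible for them. They recorded that both the origin of periodic solutions of (1) and its nonlinear convergence to equilibrium were open.

Periodic solutions are known for other neuronal mean-field models, such as those with stochastic firing intensity [6] or FitzHugh–Nagumo dynamics [16], and for a formal reduction of a delayed integrate-and-fire model [13]. The instability used below is of the kind found, at a formal level, by Abbott and van Vreeswijk [1]. To our knowledge, neither a periodic solution nor a nonlinear stability theorem has been obtained for (1).

### 1.2 Results

We assume $g_0>g_F$. An uncoupled noiseless neuron then fires with period
$$T_0=\frac{\log\Lambda}{g_0+g_L},\qquad \Lambda=\frac{g_0V_E}{(V_E-V_F)(g_0-g_F)}.$$
Define
$$\alpha=\frac{T_0}{2\pi\sigma},\qquad \gamma=\frac{\log\Lambda}{2\pi},\qquad \beta=\frac{g_F}{2\pi g_0(g_0-g_F)},\qquad \Delta=\alpha^2+\gamma^2-3\alpha\gamma+11,$$
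$$D=\frac1\alpha\Big(\frac1{g_0+g_L}+\frac\beta\gamma\Big)^2+\sum_{k\ge1}\frac{2\alpha\beta^2}{(\alpha^2+k^2)(\gamma^2+k^2)},\qquad K_c=\frac{D(1+\alpha^2)(1+\gamma^2)}{\beta(\alpha+\gamma)}.$$
We replace the parameters $a_0,g_1,a_1$ by
$$\varepsilon=\sqrt{a_0},\qquad K=\frac{g_1}{2\pi\sigma a_0},\qquad \eta=\frac{a_1}{2\pi\sigma a_0^{3/2}}.$$

From now on, time is measured in units of $T_0/2\pi$. Let $M_\varepsilon$ be the probability density proportional to $e^{-(g-g_0)^2/2a_0}/J(v,g_0)$. We use the unknowns $u=p/M_\varepsilon$ and $n=T_0N$, and the norms
$$\|u\|=\|u\|_{L^2(M_\varepsilon)},\qquad \|u(t)\|_\star=\|u(t)\|+\|\partial_tu(t)\|.$$
An initial datum is *admissible* if it satisfies the boundary conditions and the value of $\partial_tu$ given by the equation lies in $L^2(M_\varepsilon)$. Smooth compactly supported data are admissible. Section 2 gives the precise definitions of admissible data and strong solutions. In both theorems, solutions are strong and $p$ is a probability density.

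**Theorem 1.** Fix $g_L,\sigma,V_F,V_E$ and $g_0>g_F$. Let $\eta_*\ge0$ and $K_*\ge0$, with $K_*\ne K_c$. There are $\varepsilon_0,\delta,C>0$ such that the following holds whenever
$$0<\varepsilon<\varepsilon_0,\qquad |K-K_*|<\varepsilon_0,\qquad 0\le\eta\le\eta_*.$$

**(a) Threshold.** Equation (1) has a steady state $u_\infty$ with the following properties. If $K_*<K_c$, every admissible datum with $d=\|u(0)-u_\infty\|_\star\le\delta$ generates a unique global solution, and
$$\|u(t)-u_\infty\|_\star\le Cd\,e^{-\varepsilon^2t/C}.$$
If $K_*>K_c$, there are solutions starting arbitrarily close to $u_\infty$ that reach distance $\delta$ from it.

**(b) Oscillations.** If $K_*>K_c$, then (1) has a time-periodic solution $u_{\rm per}$. Its least period is within $C\varepsilon^2$ of $2\pi$, and its firing rate satisfies $\max n-\min n\ge1/C$.

**(c) Stable limit cycle.** If $\Delta>0$, there is $K_1>K_c$, independent of $K_*$, such that for $K_*\in(K_c,K_1)$ the solution $u_{\rm per}$ can be chosen orbitally stable. Every admissible datum with $d=\|u(0)-u_{\rm per}(t_0)\|_\star\le\delta$ generates a unique global solution, and for some $|a|\le Cd$,
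$$\|u(t)-u_{\rm per}(t+t_0+a)\|_\star\le Cd\,e^{-\varepsilon^2t/C}.$$

**(d) Coexistence.** If $\Delta<0$, the conclusion of (b) also holds for $K_*$ in an interval $(K_1,K_c)$, where the steady state is stable.

These parameter sets have nonempty interior, and neither $\delta$ nor the amplitude of the oscillation shrinks with the noise. Since $\Delta=(\alpha-\frac32\gamma)^2+11-\frac54\gamma^2$, we have $\Delta>0$ for every $\sigma$ as soon as $\Lambda\le10^8$. Also $K_c\to\infty$ as $g_L\to0$, in line with the role of the leak predicted in [4].

The scaling is natural for the model. In the notation of [19],
$$g_0=f_E\nu,\qquad g_1=S_E,\qquad a_0=\frac{f_E^2\nu}{2\sigma},\qquad a_1=\frac{S_E^2}{2\sigma N_E}.$$
Our regime is then the diffusion limit $f_E\to0$ with $g_0$ and $S_E/f_E$ fixed, and the threshold is $S_E/f_E=\pi g_0K_c$.

The second theorem describes large data. Introduce the phase and its response to conductance,
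$$\theta=\frac{2\pi}{T_0}\int_0^v\frac{dv'}{J(v',g_0)}\in(0,2\pi),\qquad Z(\theta)=\frac{g_0+g_Le^{\gamma\theta}}{g_0(g_0+g_L)}.$$
Let $Y$ be the Lipschitz solution of $\alpha Y-Y'=Z$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Integrals, convolutions and Fourier coefficients on $\mathbb T$ use the normalized measure. Put $c_0=\int ZY'$.

**Theorem 2.** Let $\varepsilon\to0$ and $K\to K_*\ge0$, with $0\le\eta\le\eta_*$. Consider admissible data with $\|u(0)\|_\star\le R_0$.

**(a)** Suppose their $\theta$-marginals converge weakly to $\rho^0$. Let $\rho(\tau,x)$ solve
$$\partial_\tau\rho=D\rho''-K_*(\rho\,Y*\rho)'\quad\text{on }\mathbb T,\qquad \rho(0)=\rho^0.\tag{2}$$
For each $\tau_1>0$ and small $\varepsilon$, the solution exists on $[0,\tau_1/\varepsilon^2]$. With $\Omega=1+\varepsilon^2c_0$,
$$\varepsilon^2\int_0^{\tau_1/\varepsilon^2}\Big(\|u(t)-\rho(\varepsilon^2t,\theta-\Omega t)\|^2+|n(t)-\rho(\varepsilon^2t,-\Omega t)|^2\Big)dt\to0.$$

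**(b)** Suppose $K_*<K_c$ and $(1+\alpha^2)(1+\gamma^2)\le2$. If $\varepsilon$ and $|K-K_*|$ are small enough, depending on $R_0$, all these solutions are global and converge exponentially to $u_\infty$.

We make no claim for $g_0\le g_F$, for noise or coupling of order one, or about the stability of the periodic solutions far above threshold.

### 1.3 Method

Equation (2) is a phase reduction in the sense of Kuramoto [14]. Justifying it is difficult because the feedback is a boundary trace, taken exactly where $Z$ jumps, and because this trace multiplies the highest derivative. The key is a resolvent estimate for the trace that is uniform in $\varepsilon$ (Lemma 5). It yields strong averaging of the firing rate.

The rotating waves of (2) obey a cyclic monotone system, which gives them a nonzero degree for every $K_*>K_c$. We transfer this degree, and then stability, to (1).

## 2. Linear theory

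Constants $C$ do not depend on $\varepsilon$, which is always taken small.

Put $y=(g-g_0)/\varepsilon$, $y_0=-g_0/\varepsilon$ and $y_F=(g_F-g_0)/\varepsilon<0$. The measure $M_\varepsilon\,dv\,dg$ becomes $\frac{d\theta}{2\pi}\mu(dy)$, where $\mu$ is the standard Gaussian conditioned on $y>y_0$. We write $\langle\cdot,\cdot\rangle$ for the corresponding bilinear pairing, and $\mathbb Eu=\int u\,d\mu$.

Since $J(v,g_0)=g_0V_Ee^{-\gamma\theta}$, the phase velocity is
$$b=J(v,g)/J(v,g_0)=1+\varepsilon yZ(\theta).$$
The function $Z$ increases from $1/g_0$ to $1/(g_0-g_F)$. A direct computation gives
$$Z_0=\frac1{g_0+g_L}+\frac\beta\gamma,\qquad Z_k=\frac\beta{\gamma-ik}\ \ (k\ne0),\qquad Y_k=\frac{Z_k}{\alpha-ik},\qquad \int ZY=\alpha\int Y^2=D.\tag{3}$$

Let $H=L^2(\frac{d\theta}{2\pi}d\mu)$ and $\mathcal V=\{u\in H:\partial_yu\in H\}$. Define $\partial^*:H\to\mathcal V'$ by $\langle\partial^*G,\varphi\rangle=\langle G,\partial_y\varphi\rangle$. Equation (1) becomes
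$$\partial_tu+\mathcal Au=\varepsilon\,n[u]\,\partial^*Bu,\tag{4}$$
where $n[u]$ is the total flux through $\theta=2\pi$ and
$$\mathcal Au=\partial_\theta(bu)+\alpha\,\partial^*\partial_yu,\qquad Bu=Ku+\eta(yu-\partial_yu).$$

We use the Gaussian inequalities
$$\|yu\|\le C\|u\|_{\mathcal V},\qquad \|u-\mathbb Eu\|\le\|\partial_yu\|,\qquad \|\mathbb E(yu-\partial_yu)\|\le C\varepsilon^2\|u\|_{\mathcal V}.\tag{5}$$
The second is the Poincaré inequality for a Gaussian restricted to an interval. The others follow from $\mathbb E(yf-\partial_yf)=\mu(y_0)f(y_0)$, applied to $f=yu^2$, $u^2$ and $u$, because the density $\mu(y_0)$ is exponentially small. Likewise $\mathbb Ey$ and $\mathbb Ey^2-1$ are exponentially small. In particular $B:\mathcal V\to H$ is uniformly bounded.

The boundary conditions are encoded in the test space
$$\mathcal D=\{\varphi\in\mathcal V:\ \partial_\theta\varphi\in H,\ \ \varphi(0,y)=\varphi(2\pi,y)\text{ for }y>y_F\}.$$
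For $u\in\mathcal V$ and $S\in\mathcal V'$, we write $u\in\operatorname{dom}\mathcal A$ and $\mathcal Au=S$ if
$$-\langle bu,\partial_\theta\varphi\rangle+\alpha\langle\partial_yu,\partial_y\varphi\rangle=\langle S,\varphi\rangle\qquad\text{for all }\varphi\in\mathcal D.\tag{6}$$
Evolution equations are understood with the same test functions, as distributions in time. The no-flux condition at $g=0$ is included, because $\varphi$ need not vanish at $y_0$.

A datum $u_0\in\operatorname{dom}\mathcal A$ is *admissible* if $-\mathcal Au_0+\varepsilon n[u_0]\partial^*Bu_0\in H$. A *strong solution* of (4) is a solution with $u\in C^1_tH\cap H^1_t\mathcal V$ and $n[u]\in H^1_t$, locally in time.

Define the weight
$$w(\theta,y)=\frac{b(\theta,y^\sharp)}{b(0,y^\sharp)},\qquad y^\sharp=\max(y,y_F/2).$$
It satisfies $\frac12\le w\le C$, $|\partial_\theta w|\le C$, $|\partial_yw|\le C\varepsilon$, and
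$$\frac wb(2\pi,y)\ge\frac wb(0,y)\quad(y>y_F),\qquad |w\,\partial_\theta b-b\,\partial_\theta w|\le C\varepsilon^2y^2.\tag{7}$$
The first inequality holds because $b(2\pi,y)/b(0,y)$ increases with $y$. The expression in the second vanishes for $y>y_F/2$ and is bounded elsewhere.

Fix $\chi\in C_c^\infty(0,2\pi)$ equal to $1$ on $[1,5]$. Fix a positive $\zeta\in C^1[0,2\pi]$ with $\zeta'=-1$ outside $[1,5]$ and $\zeta(2\pi)>\zeta(0)$.

Twisted weights, renormalized traces and Lions' theorem were applied to this equation in [11]. Here we need the sharp error term $\varepsilon^2$ in (8).

**Lemma 3.** For $u\in\operatorname{dom}\mathcal A$, the flux $bu$ has the same trace $j(y)$ at $\theta=0$ and $\theta=2\pi$. This trace vanishes for $y<y_F$ and is nonnegative if $u\ge0$. The firing rate $n[u]:=\mathbb Ej$ equals $\langle bu,1\rangle+\langle\mathcal Au,\theta\rangle$, and
$$\operatorname{Re}\langle\mathcal Au,w\bar u\rangle\ge C^{-1}\|\partial_yu\|^2-C\varepsilon^2\|u\|^2,\tag{8}$$
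$$\operatorname{Re}\langle\mathcal Au,\zeta w\bar u\rangle\ge C^{-1}\big(\|u\|_{\mathcal V}^2+|n[u]|^2\big)-C\|\chi u\|^2.\tag{9}$$
Moreover, $\mathcal A+1$ maps $\operatorname{dom}\mathcal A$ onto $\mathcal V'$.

*Proof.* It suffices to treat real $u$.

*Traces.* The space $\mathcal W=\{u\in\mathcal V:\partial_\theta(bu)\in\mathcal V'\}$ contains $\operatorname{dom}\mathcal A$. Localize, translate inward and mollify in $\theta$ only. Since $yu\in H$, Friedrichs' commutator lemma shows that $C^1([0,2\pi];H^1(\mu))$ is dense in $\mathcal W$. This approximation preserves nonnegativity.

For such regular $u$, a Lipschitz $W$ with bounded $y$-support, and $\Theta\in C^2$ with $\Theta''$ bounded, we have
$$\langle\partial_\theta(bu),W\Theta'(u)\rangle=\frac1{2\pi}\big[\mathbb E(Wb\,\Theta(u))\big]_0^{2\pi}+\langle W\partial_\theta b,\,u\Theta'(u)-\Theta(u)\rangle-\langle b\,\partial_\theta W,\Theta(u)\rangle.\tag{10}$$
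Take $\Theta(s)=s^2/2$ and $W$ equal to $b$ times cutoffs. This shows that the two traces of $bu$ extend continuously from $\mathcal W$ to $L^2_{\rm loc}[y_0,\infty)$. Define the traces of $u$ by dividing by $b$.

If $\Theta'$ is also bounded, (10) extends to $\mathcal W$, because $|b\Theta(u)-b\Theta(\tilde u)|\le C|bu-b\tilde u|$. Comparing the case $\Theta(s)=s$ with (6) gives the boundary conditions on $j$.

*Estimates.* At both ends, $b>0$ wherever $j\ne0$. Treating one end at a time, we may therefore let $\Theta\uparrow s^2/2$ and remove the $y$-cutoff by monotone convergence. For positive $\psi\in C^1[0,2\pi]$ we obtain, with all terms finite,
$$\langle\mathcal Au,\psi wu\rangle=\frac1{4\pi}\int_{y>y_F}j^2\Big[\frac{\psi w}b\Big]_0^{2\pi}d\mu+\frac12\big\langle\psi(w\partial_\theta b-b\partial_\theta w)-\psi'bw,\,u^2\big\rangle+\alpha\langle\psi\,\partial_yu,\partial_y(wu)\rangle.$$
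For $\psi=1$, (5) and (7) give (8).

For $\psi=\zeta$, the boundary term is at least $C^{-1}\mathbb E(j^2/b(0,y))$, which controls $(\mathbb E|j|)^2$ by Cauchy–Schwarz. Also $-\zeta'w\ge\frac12-C\chi^2$, and replacing $b$ by $1$ in that term costs $O(\varepsilon\|u\|_{\mathcal V}^2)$. This gives (9). The formula for $n[u]$ is (10) with $\Theta(s)=s$ and $W=\theta$.

*Surjectivity.* Lions' theorem [15] states that a bilinear form on $\mathcal V\times\mathcal D$ that is continuous in its first argument and $\mathcal V$-coercive on $\mathcal D$ represents every element of $\mathcal V'$. Apply it to the form in $(f,\varphi)$ given by the left side of (6) plus $\langle u,\varphi\rangle$, with $u=f/w$. For $f=\varphi$ the boundary term is
$$-\frac1{4\pi}\big[\mathbb E(b\varphi^2/w)\big]_0^{2\pi}.$$
It is nonnegative: use (7) for $y>y_F$, and $b(0,y)>0>b(2\pi,y)$ for $y<y_F$. The other terms are estimated as for (8). ∎

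For a time interval $I$, set
$$[u]_I=\sup_I\|u\|+\|u\|_{L^2(I;\mathcal V)}+\|n[u]\|_{L^2(I)}.$$

**Lemma 4.** For $u(0)\in H$ and $G\in L^2_{\rm loc}(H)$, the equation
$$\partial_tu+\mathcal Au=\varepsilon\,\partial^*G\tag{11}$$
has a unique solution in $C(H)\cap L^2_{\rm loc}(\mathcal V)$. It conserves the mass $\langle u,1\rangle$, and
$$n[u]=\langle bu,1\rangle-\tfrac d{dt}\langle u,\theta\rangle.\tag{12}$$

(a) If $I=[s,t]$ and $|I|\le1$, then $[u]_I\le C(\|u(s)\|+\varepsilon\|G\|_{L^2(I;H)})$.

(b) Suppose $\|G\|_{L^2(I;H)}\le R[u]_I+A$ whenever $|I|\le1$. Then, for $\varepsilon\le\varepsilon(R)$, $s\le t$ and $I\subset[t,t+1]$,
$$[u]_I\le Ce^{C_R\varepsilon^2(t-s)}(\|u(s)\|+A),$$
with $C$ independent of $R$. The same holds for a pair of solutions, with norms summed.

(c) If $|\nu(t)|\le R$ and $\varepsilon\le\varepsilon(R)$, the problem with $G=\nu Bu+G_0$ is well posed for $G_0\in L^2_{\rm loc}(H)$. For $G_0=0$ it preserves nonnegativity.

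*Proof.* By Lemma 3 and the Lumer–Phillips theorem, the part of $-\mathcal A$ in $H$ generates a strongly continuous semigroup. For regular data and $H$-valued sources, test with $\zeta wu$ and use (9). This bounds $[u]_I$, and the traces $j$, by $\|u(s)\|$ and the $L^2(I;\mathcal V')$ norm of the source. Existence, (12) and (a) follow by density. Uniqueness follows from (8) after mollifying in time.

For (b), write $\|u\|_w^2=\langle wu,u\rangle$. By (8) and $|\partial_yw|\le C\varepsilon$,
$$\|u(t)\|_w^2\le\|u(s)\|_w^2+C\varepsilon^2\int_s^t(\|u\|^2+\|G\|^2).$$
Part (a) gives $[u]_I\le C(\|u(s)\|+A)$ on intervals $I=[s,t]$ of length at most one. Hence $\|u\|_w^2+A^2$ grows by at most a factor $1+C_R\varepsilon^2$ per unit time.

Well-posedness in (c) follows from (a) by contraction. For positivity, take a smooth convex $\Theta$ that vanishes on $[0,\infty)$ and has slope $-1$ on $(-\infty,-1]$. Put $\Theta_\delta(s)=\delta\Theta(s/\delta)$. Both $\Theta_\delta-s_-$ and $s\Theta_\delta'-\Theta_\delta$ are $O(\delta)$. Since the two fluxes agree, the right side of (10) with $W=1$ is $O(\delta)$. Therefore
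$$\tfrac d{dt}\langle\Theta_\delta(u),1\rangle\le-(\alpha+\varepsilon\eta\nu)\langle\Theta_\delta''(u),|\partial_yu|^2\rangle+\varepsilon\nu\langle(K+\eta y)\,u\Theta_\delta''(u),\partial_yu\rangle+C\delta.$$
The first term is nonpositive. The second tends to zero by dominated convergence. Thus $\langle u_-,1\rangle$ is nonincreasing. ∎

## 3. Strong averaging of the density and the firing rate

Write $u_k=\langle u,e^{-ik\theta}\rangle$ and $P_Mu=\sum_{|k|\le M}u_ke^{ik\theta}$. The next lemma combines a moment argument in the spirit of hypocoercivity [8] with (9), which carries interior information to the boundary.

**Lemma 5.** Let $(i\lambda+\mathcal A)u=\varepsilon\partial^*G+\varepsilon^2F$ with $\lambda\in\mathbb R$, and put $Q=\|u\|+\|G\|+\|F\|$. Then
$$\|u\|_{\mathcal V}^2+|n[u]|^2\le C(\varepsilon+|\lambda|^{-1})Q^2\qquad\text{if }|\lambda|\ge1.\tag{13}$$
For every $\lambda$ and every $M\ge2$,
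$$\|u-P_Mu\|_{\mathcal V}+|n[u]-(P_Mu)(0)|\le(CM^{-1/2}+C_M\varepsilon^{1/2})Q.\tag{14}$$

*Proof.* By (8) and (5), $\|\partial_yu\|+\|u-\mathbb Eu\|\le C\varepsilon Q$. Put $q=\mathbb E(bu)$ and $m=\mathbb E(ybu)$. With error terms measured in $L^2(0,2\pi)$,
$$q=\mathbb Eu+O(\varepsilon Q),\qquad m=O(\varepsilon Q),\qquad \mathbb E(y^2u)=q+O(\varepsilon Q).$$
Test the equation with functions of $\theta$. We find $q\in H^1(\mathbb T)$, $q(0)=n[u]$, and
$$(\partial_\theta+i\lambda)q=i\lambda(q-\mathbb Eu)+\varepsilon^2\mathbb EF=O\big((1+|\lambda|)\varepsilon Q\big).\tag{15}$$
Next test with $y$ times a function compactly supported in $(0,2\pi)$. Since $\mathbb E(yu)=m-\varepsilon Z\,\mathbb E(y^2u)$,
$$(\partial_\theta+i\lambda)m=i\lambda\varepsilon Zq+O\big((\varepsilon+|\lambda|\varepsilon^2)Q\big).$$
Multiply by $\chi^2\bar q$, integrate by parts and use (15):
$$|\lambda|\varepsilon\int Z\chi^2|q|^2\le\|m\|\,\|(\partial_\theta+i\lambda)(\chi^2q)\|+C(\varepsilon+|\lambda|\varepsilon^2)Q^2\le C(\varepsilon+|\lambda|\varepsilon^2)Q^2.$$
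As $Z\ge1/g_0$, this gives $\|\chi u\|^2\le C(\varepsilon+|\lambda|^{-1})Q^2$. The left side of (9) is at most $C\varepsilon Q^2$, so (13) follows.

To prove (14), first let $|\lambda|\le M/2$. By (15) and Cauchy–Schwarz, $\sum_{|k|>M}|q_k|\le C_M\varepsilon Q$. This suffices, since $n[u]=\sum q_k$ and $\|u-q\|_{\mathcal V}\le C\varepsilon Q$.

Now let $|\lambda|>M/2$. Estimate (13) controls every term except $(P_Mu)(0)$. By (15),
$$i(\lambda+k)u_k=ik(u_k-q_k)+\varepsilon^2F_k.$$
So $|u_k|\le C_M\varepsilon Q$ for all $|k|\le M$, except possibly one index with $|\lambda+k|<\frac12$. For that index, use $|u_k|\le\|u\|$ and (13). ∎

Consider a sequence $\varepsilon\to0$ along which $K\to K_\infty$ and $\eta$ is bounded. Fix $\tau_1>0$, and let
$$\Omega=1+\varepsilon^2(c_0+c^\varepsilon),\qquad c^\varepsilon\to c.$$
Let $\rho\in L^\infty(0,\tau_1;L^2(\mathbb T))$ have continuous Fourier coefficients. We say that $u=u^\varepsilon$ has *profile* $\rho$ if
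$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}\ \varepsilon^2\int_0^{\tau_1/\varepsilon^2}\|u(t)-(P_M\rho)(\varepsilon^2t,\theta-\Omega t)\|_{\mathcal V}^2\,dt=0.$$
For scalar functions of $t$ we use the same definition with $\theta=0$. By the Riemann–Lebesgue lemma, profiles are unique.

**Lemma 6 (averaging).** Let $u$ solve (11) on $[0,\tau_1/\varepsilon^2]$, with $[u]_I+\|G\|_{L^2(I;H)}\le C$ on all unit intervals. Along a subsequence, $u$ and $n[u]$ have a common profile $\rho$, and for each $k$,
$$e^{ik\Omega t}u_k(t)-\rho_k(\varepsilon^2t)\to0\quad\text{uniformly in }t.\tag{16}$$
Suppose also that $G$ is a finite sum $\sum_l\nu^lBu^l+G^0$, where $\nu^l$ and $u^l$ have profiles $r^l$ and $\rho^l$, and $\varepsilon^2\int\|G^0\|^2dt\to0$. Then
$$\partial_\tau\rho=D\rho''+c\rho'-K_\infty\sum_l(\rho^l\,Y*r^l)'.\tag{17}$$

*Proof.* Put $e=e^{-ik(\theta-\Omega t)}$ and use the test function
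$$\varphi=e\,\big(1-ik\varepsilon yY(\theta)\big).$$
It belongs to $\mathcal D$, because $Y$, unlike $Z$, is continuous on $\mathbb T$. Since $Z+Y'=\alpha Y$,
$$\begin{aligned}\tfrac d{dt}\langle u,\varphi\rangle={}&-ik\varepsilon\alpha\langle yu-\partial_yu,Ye\rangle-\varepsilon^2\langle u,\,y^2(k^2ZY+ikZY')e\rangle\\&+ik\varepsilon^2(c_0+c^\varepsilon)\langle u,\varphi\rangle-ik\varepsilon^2\langle G,Ye\rangle.\end{aligned}\tag{18}$$
By (5), the first term is $O(\varepsilon^3\|u\|_{\mathcal V})$. Hence $\langle u,\varphi\rangle=e^{ik\Omega t}u_k+O(\varepsilon)$ is bounded in $H^1(0,\tau_1)$ as a function of $\tau=\varepsilon^2t$. A diagonal extraction gives (16). Bessel's inequality gives $\rho\in L^\infty L^2$.

For $\xi\in C_c^\infty(0,\tau_1)$, the function $\xi(\varepsilon^2t)u$ has source $\varepsilon\partial^*(\xi G)+\varepsilon^2\xi'u$. Apply (14) to its Fourier transform in time. With Plancherel's theorem and (16), this proves the profile property for $u$ and $n[u]$ on every interval $\tau\in[a,\tau_1-a]$.

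The two remaining intervals contribute at most $Ca$ to the $\limsup$, uniformly in $M$. For $u$ and $n[u]$ this follows from the hypothesis. For $P_M\rho$ it follows from Riemann–Lebesgue and $\rho\in L^\infty L^2$. Let $a\to0$.

Finally, integrate (18) in time. By Cauchy–Schwarz we may replace each factor by its truncated profile, let $\varepsilon\to0$, and then let $M\to\infty$. Terms containing a nonzero power of $e^{i\Omega t}$ disappear. The second and third terms of (18) give $(-Dk^2+ikc)\rho_k$. By (5), the $\eta$-part of $B$ does not contribute. The term $\langle\nu^lBu^l,Ye\rangle$ averages to
$$K_\infty\iint r^l(-s)\,\rho^l(x)\,Y(x+s)e^{-ikx}\,\frac{dx\,ds}{4\pi^2}=K_\infty(\rho^l\,Y*r^l)_k.$$
This proves (17). ∎

Every equation of the form (17) used below has at most one $L^\infty L^2$ solution with a given datum, by Duhamel's formula and Gronwall's lemma. Profiles are therefore the usual parabolic solutions.

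## 4. The response to a periodic input

Let $r\in H^2(\mathbb T)$ be real, let $c,K\in\mathbb R$, and put $\Omega=1+\varepsilon^2(c_0+c)$. Consider the linear problem
$$\partial_tu+\mathcal Au=\varepsilon\,\nu(t)\,\partial^*Bu,\qquad \nu(t)=r(-\Omega t).\tag{19}$$
Its averaged version is
$$\partial_\tau\rho=D\rho''-(U\rho)',\qquad U=K\,Y*r-c.\tag{20}$$

Equation (20) has a unique steady state of mass one, denoted $\Phi_0(r,c,K)$. It is proportional to
$$\int_x^{x+2\pi}\exp\Big(-\frac1D\int_x^{x'}U(x'')\,dx''\Big)dx'.$$
It is therefore bounded above and below in terms of $\|U\|_\infty$. Solutions of (20) satisfy
$$\frac d{d\tau}\int\frac{\rho^2}{\Phi_0}=-2D\int\Big|\Big(\frac\rho{\Phi_0}\Big)'\Big|^2\Phi_0.$$
Those of mass zero thus decay exponentially in $L^2$, uniformly for bounded $U$. Since $Y_k=O(k^{-2})$, the map $\Phi_0$ sends weakly convergent sequences to strongly convergent sequences in $H^2$.

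**Proposition 7.** Let $\|r\|_{H^2},|c|,|K|,\eta\le R$ and $\varepsilon\le\varepsilon(R)$. Then (19) has a unique $2\pi/\Omega$-periodic solution of mass one. It is nonnegative, and on unit intervals
$$[u]_I+[\partial_tu]_I+[\partial_t^2u]_I\le C_R.\tag{21}$$
Write its firing rate as $n[u](t)=\Phi_\varepsilon(r,c,K)(-\Omega t)$. Then:

(a) $\Phi_\varepsilon$ is weakly sequentially continuous with values in $H^2(\mathbb T)$.

(b) $\Phi_\varepsilon\to\Phi_0$ in $H^2(\mathbb T)$ as $\varepsilon\to0$, uniformly in these parameters. Along sequences on which $(r,c,K)$ converges weakly, $u$ has the time-independent profile $\Phi_0$, evaluated at the limit.

*Proof.* *Step 1: contraction.* We claim that there is $\tau_1=\tau_1(R)$ such that, for small $\varepsilon$, mass-zero solutions of (19) satisfy
$$\|u(t)\|\le\tfrac12\|u(0)\|\qquad\text{for }t\in[\tau_1/\varepsilon^2,\ \tau_1/\varepsilon^2+7].$$
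Take any sequence with $\varepsilon\to0$ and $\|u(0)\|=1$. By Lemmas 4(b) and 6, a subsequence has a profile $\rho$ solving (20), with mass zero and $\|\rho(0)\|\le1$. Average the bound of Lemma 4(b) over starting times $s$ with $\varepsilon^2s\in[\tau_1-1,\tau_1]$. This gives
$$\limsup\|u(t)\|\le C_R\sup_{[\tau_1-1,\tau_1]}\|\rho\|.$$
The right side is less than $\frac12$ for large $\tau_1$, which proves the claim.

*Step 2: periodic solutions.* Let $\mathcal S$ be the period map of (19). The interval in Step 1 contains a multiple of the period, so some power $\mathcal S^m$ has norm at most $\frac12$ on mass-zero functions. Hence (19), with any additional periodic source $\varepsilon\partial^*G_0$, has exactly one periodic solution of each mass.

Split its initial value into a constant and a mass-zero part, and apply Lemma 4(b) over these $m$ periods. We obtain
$$[u]_I\le C_R\big(|\langle u,1\rangle|+\|G_0\|_{L^2(\text{period};H)}\big).\tag{22}$$

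Now take $G_0=0$ and mass one. Positivity gives $|u(0)|\le\mathcal S|u(0)|$, and conservation of mass forces equality. By uniqueness, $|u(0)|$ is proportional to $u(0)$. Thus $u\ge0$.

*Step 3: time derivatives.* Apply (22) to difference quotients in time. We find that $\partial_tu$ solves the periodic problem with $G_0=\nu'Bu$. This source then belongs to $H^1_tH$. Repeating the argument, $\partial_t^2u$ solves it with $G_0=\nu''Bu+2\nu'B\partial_tu$. This proves (21).

For (a), rescale time to a fixed period, pass to weak limits in (19) and (12), and use uniqueness.

*Step 4: the limit.* Take a sequence with $\varepsilon\to0$ and weakly convergent parameters. Apply (13) to the time Fourier coefficients of $\partial_t^2u$:
$$\sum_{|k|>M}k^4|(\Phi_\varepsilon)_k|^2\le C_R(\varepsilon+M^{-1}).$$
So the sequence $\Phi_\varepsilon$ is precompact in $H^2$.

By Lemma 6, along a subsequence, $u$ and $n[u]$ have a profile $\rho$ of mass one solving (20). The functions $e^{ik\Omega t}u_k(t)$ have bounded period, so (16) forces $\rho$ to be independent of $\tau$. Thus $\rho=\Phi_0$. This identifies every limit point and proves (b). ∎

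A fixed point $r=\Phi_\varepsilon(r,c,K)$ gives a nonnegative periodic strong solution of (4).

For constant $r\in[0,2]$, uniqueness makes the solution stationary, and $\Phi_\varepsilon(r,0,K)\to1$ uniformly. The intermediate value theorem gives a constant fixed point. This defines the steady state $u_\infty$ of Theorem 1. Its profile is $1$.

## 5. Rotating waves

We now study $\rho=\Phi_0(\rho,c,\kappa)$, that is,
$$D\rho''+c\rho'-\kappa(\rho\,Y*\rho)'=0,\qquad \int\rho=1.\tag{23}$$
The linearization, acting on mean-zero functions, is
$$Lh=Dh''+ch'-\kappa(h\,Y*\rho+\rho\,Y*h)'.$$
Put $\hat c=c-\kappa Y_0$. At $\rho=1$ the eigenvalues are $\lambda_k=-Dk^2+ik\hat c-ik\kappa Y_k$, for $k\ne0$. By (3),
$$\operatorname{Re}\lambda_k=-Dk^2+\kappa m_k,\qquad m_k=k\operatorname{Im}Y_k=\frac{\beta(\alpha+\gamma)k^2}{(\alpha^2+k^2)(\gamma^2+k^2)}.\tag{24}$$
All modes are stable for $\kappa<D/m_1=K_c$. At $\kappa=K_c$, only the modes $k=\pm1$ are neutral.

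To remove the constant solution and the translation symmetry, write
$$\rho=1+sf,\qquad f\in\mathbb A=\{f\in H^2(\mathbb T;\mathbb R):f_1=1\}.$$
For $X=(f,c,\kappa,s)$, let $\Psi(X)$ be the mean-zero solution $h$ of
$$Dh''+ch'-\kappa\big(h\,Y*(1+sf)\big)'=\kappa(Y*f)'.$$
Then $\Phi_0(1+sf,c,\kappa)=1+s\Psi(X)$. The map $\Psi$ is smooth into $H^3$, including at $s=0$. It sends weakly convergent sequences to strongly convergent sequences in $H^2$. The equation $f=\Psi(X)$ means that $f_0=0$ and
$$(iDk+\hat c)f_k=\kappa(\rho\,Y*f)_k\qquad(k\ne0).\tag{25}$$

At $s=0$, the equation for $k=1$ forces $\kappa=K_c$ and $\hat c=K_cY_1-iD$. By (24), $f=2\cos x$. Call this unique solution $X_c$.

The derivative of $f-\Psi$ in $(f,c,\kappa)$ is invertible at $X_c$. On the modes $k\ne\pm1$ this follows from (24). On the mode $k=1$ it is
$$-\frac{d\kappa}\kappa+\frac{d\hat c}{iD+\hat c},$$
which is an isomorphism from $\mathbb R^2$ to $\mathbb C$. So the solutions near $X_c$ form a smooth curve $X(s)$, with coupling $\kappa(s)$.

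Identify $\mathbb A\times\mathbb R^3$ with $H^2\times\mathbb R$ by storing $(c,\kappa)$ in the frozen Fourier mode. Then
$$\mathcal F(X)=\big(f-\Psi(X),\ \kappa-K_*\big)$$
is a compact perturbation of the identity, so its Leray–Schauder degree is defined.

**Proposition 8.** For every $K_*>K_c$ there are $s_1>0$ and a bounded open set $\mathcal U\subset\{s>s_1\}$ such that $\deg(\mathcal F,\mathcal U,0)=\pm1$.

*Proof.* We use continuation with a nodal invariant, as in Rabinowitz [20]. The invariant comes from a cyclic feedback structure of the type studied in [17].

*Step 1: if $f=\Psi(X)$ and $\kappa>0$, every critical point of $f$ is nondegenerate.* Put
$$x_1=f',\qquad x_2=-(Z*f)',\qquad x_3=(Y*f)'.$$
By (3) and (25),
$$Dx_1'=(\kappa s\,Y*f-\hat c)x_1+\kappa\rho\,x_3,\qquad x_2'=\gamma x_2+\beta x_1,\qquad x_3'=\alpha x_3+x_2.$$
Since $\rho=\Phi_0>0$, all off-diagonal coefficients are nonnegative. The nonnegative orthant and its opposite are therefore forward invariant.

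Suppose $f'=f''=0$ at some point. Then $x_1=x_3=0$ there, so $(x_1,x_2,x_3)$ lies in one of these two orthants. Hence $f'$ has one sign from that point on. By periodicity $f$ is constant, which contradicts $f_1=1$.

It follows that the number of critical points is locally constant among solutions with $\kappa>0$. There are no solutions with $\kappa=0$.

*Step 2: compactness.* Let $\Sigma$ be the set of solutions of $f=\Psi(X)$ with $s\ge0$ and $0\le\kappa\le K_*$, for which $f$ has exactly two critical points. By Step 1 it is closed. We show that it is compact.

As $\rho$ is a probability density, $s=\rho_1\le1$ and $|Y*\rho|\le\|Y\|_\infty$. Testing (23) with $\rho$ gives $\|\rho'\|\le C\|\rho\|$. Together with $\|\rho\|^2\le\|\rho\|_\infty\le1+C\|\rho'\|$, this bounds $\rho$ in $H^1$. Then (25) gives
$$D^2\|f'\|^2+\hat c^2\|f\|^2\le C\|f\|^2.$$
So $c$ is bounded, and bootstrapping in (25) gives $\|f\|_{H^3}\le C\|f\|$.

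Suppose $\|f\|\to\infty$ along a sequence in $\Sigma$. A subsequence of $f/\|f\|$ converges in $C^2$ to some $\tilde f\ne0$ with $\tilde f_0=\tilde f_1=0$. The derivative $\tilde f'$ is nonnegative on an arc and nonpositive on the complementary arc. Both arcs are nontrivial, since $\tilde f$ is not constant.

A function $\cos(x-a)-\cos a'$ has the same sign pattern, so its integral against $\tilde f'$ is positive. But this integral vanishes, because $\tilde f_1=0$. Hence $\Sigma$ is bounded in $H^3\times\mathbb R^3$, and is compact.

*Step 3: degree.* By Step 1 and compactness, $\Sigma$ has a bounded open neighbourhood $\mathcal O\subset\{s<3/2\}$ such that every solution in $\overline{\mathcal O}$ has $\kappa>0$ and exactly two critical points.

Choose $s_0>0$ so small that the part of $\Sigma$ with $s\le s_0$ is exactly $\{X(s):0\le s\le s_0\}$, with $\kappa(s)<K_*$ there. Put $\mathcal U=\mathcal O\cap\{s>s_0/2\}$ and
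$$\mathcal F_a(X)=\big(f-\Psi(X),\ \max(s-a,\ \kappa-K_*)\big),\qquad s_0\le a\le2.$$
Any zero of $\mathcal F_a$ in $\overline{\mathcal U}$ belongs to $\Sigma\subset\mathcal O$. A zero on $\partial\mathcal U$ would therefore have $s=s_0/2$ and $\kappa=K_*$, which is excluded. So the degree does not depend on $a$.

For $a=s_0$ the only zero is $X(s_0)$. It is nondegenerate, so the degree is $\pm1$. For $a=2$ the last component has the sign of $\kappa-K_*$, so $\mathcal F_2$ is linearly homotopic to $\mathcal F$. ∎

**Proposition 9.** Suppose $\Delta\ne0$. For small $s>0$, $\kappa'(s)$ has the sign of $\Delta$. If $\Delta>0$, then at the wave $X(s)$ the operator $L$ has $0$ as an algebraically simple eigenvalue, with eigenfunction $\rho'$. The rest of its spectrum lies in a half-plane $\operatorname{Re}\lambda\le-\omega<0$.

*Proof.* The modes $2$ and $1$ of (25) give
$$f_2=\frac{sK_cY_1}{iD+K_c(Y_1-Y_2)}+O(s^2),\qquad iD+\hat c=\kappa Y_1+s\kappa(Y_2+\bar Y_1)f_2+O(s^3).$$
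Put $h_k=-iK_cY_k/D$. Taking imaginary parts in the second identity,
$$\frac{\kappa(s)}{K_c}=1-s^2\operatorname{Re}\Gamma+O(s^3),\qquad \Gamma=\frac{h_1(h_2-\bar h_1)}{1+h_1-h_2}.$$
Let $S=\alpha+\gamma$, $q=\alpha\gamma-1$ and $d_k=kS+i(\alpha\gamma-k^2)$. Then $h_k=|d_1|^2/(Sd_k)$, and
$$\Gamma=\frac{|d_1|^2}S\cdot\frac{\bar d_1-d_2}{Sd_2+\bar d_1(d_2-d_1)}=-\frac{|d_1|^2}{3S}\cdot\frac{S+i(2q-3)}{S^2-q-2iS}.$$
Since $S^2-5q+6=\Delta$,
$$-\operatorname{Re}\Gamma=\frac{|d_1|^2\,\Delta}{3\big((S^2-q)^2+4S^2\big)}.$$
This proves the first claim.

The second claim is an exchange of stability [7]. The operators $L=L_s$ form a smooth sectorial family with compact resolvent. By (24), for small $s$ their spectrum lies uniformly in the left half-plane, apart from two eigenvalues near zero. Let $\Pi_s$ be the Riesz projection for these two. Its range has the basis $f'$, $\Pi_s\partial_s\rho$, which tends to $-2\sin x$, $2\cos x$.

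Differentiating (23) in $x$ and in $s$ gives
$$L_sf'=0,\qquad L_s\partial_s\rho=-s\,\hat c'(s)f'+s\,\kappa'(s)(\rho\,Y*f)'.$$
In this basis $L_s$ is triangular. Since $\operatorname{Re}(iY_1)=-m_1$, its diagonal entries are $0$ and $-s\kappa'(s)(m_1+o(1))$. ∎

## 6. Periodic solutions of the kinetic equation

**Proposition 10.** Let $\mathcal U\subset\{s>s_1\}$ be bounded and open, with $s_1>0$ and $\deg(\mathcal F,\mathcal U,0)\ne0$. For small $\varepsilon$ and $|K-K_*|$, there is a fixed point $r=\Phi_\varepsilon(r,c,K)$ with $r_1\ge s_1$ and $\|r\|_{H^2}+|c|\le C$.

Along any sequence $(\varepsilon,K)\to(0,K_*)$, a subsequence of $(r,c)$ converges in $H^2\times\mathbb R$ to a wave given by a zero of $\mathcal F$ in $\mathcal U$.

*Proof.* On $\{s\ge s_1\}$ define
$$\Psi_\varepsilon(X)=s^{-1}\big(\Phi_\varepsilon(1+sf,\ c,\ \kappa+K-K_*)-1\big).$$
Let $\delta_\varepsilon$ be the supremum of $\|\Psi_\varepsilon-\Psi\|_{H^2}$ over the closed convex hull of $\mathcal U$. By Proposition 7(b), $\delta_\varepsilon\to0$.

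The norm of $\mathcal F$ is bounded below on $\partial\mathcal U$, and $P_m\Psi\to\Psi$ uniformly on $\overline{\mathcal U}$. For small $\delta_\varepsilon$ and all large $m$, the map
$$X\mapsto\big(f-P_m\Psi_\varepsilon(X),\ \kappa-K_*\big)$$
therefore has the same degree as $\mathcal F$. It is a continuous finite-rank perturbation of the identity, by Proposition 7(a). Let $X^m\in\mathcal U$ be a zero.

By Proposition 7(a) again, any weak limit $X^\varepsilon$ of $X^m$ satisfies $f=\Psi_\varepsilon(X^\varepsilon)$, $\kappa=K_*$, $f_1=1$ and $s\ge s_1$. Then $r=1+sf$ is the required fixed point.

Since $P_m\Psi(X^m)\to\Psi(X^\varepsilon)$ strongly, $\operatorname{dist}(X^\varepsilon,\mathcal U)\le2\delta_\varepsilon$. Also $\|\mathcal F(X^\varepsilon)\|\le\delta_\varepsilon$. Compactness of $\Psi$ gives the last assertion. ∎

**Proof of Theorem 1(b) and (d).** For (b), combine Propositions 8 and 10. The firing rate is $r(-\Omega t)$, with $r_1\ge s_1$. So the least period is $2\pi/\Omega=2\pi+O(\varepsilon^2)$, and $\max n-\min n\ge2s_1$.

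Now let $\Delta\ne0$ and $K_*=\kappa(s)$, with $s>0$ small. Since $\kappa'(s)\ne0$, the point $X(s)$ is a nondegenerate zero of $\mathcal F$. Proposition 10 applies to a small ball around it. For $\Delta<0$ this proves (d). ∎

For $\Delta>0$, the last construction defines the solution $u_{\rm per}$ of part (c). By Proposition 7(b), its profile is the spectrally stable wave $X(s)$.

## 7. Nonlinear dynamics

**Lemma 11.** Let $\varepsilon\le\varepsilon(R)$.

(a) An admissible datum with $\|u(0)\|_\star\le R$ generates a unique strong solution on $[0,1]$. Mass and nonnegativity are preserved.

(b) Let $u,\tilde u$ be strong solutions with $\star$-norms at most $R$ on an interval, and put $z=u-\tilde u$. The case $\tilde u=0$ is allowed. Then
$$\|z(t)\|_\star\le C_0e^{C_R\varepsilon^2(t-s)}\|z(s)\|_\star\qquad(s\le t),\tag{26}$$
with $C_0\ge1$ independent of $R$.

(c) In the setting of (b), suppose that along a sequence $\varepsilon\to0$ the quantities $\|z\|_\star/d$ are bounded on $[0,\tau_1/\varepsilon^2]$, for some numbers $d=d^\varepsilon>0$. Then Lemma 6 applies to $z/d$ and to $\partial_tz/d$. Their profiles are $h$ and $-h'$, for some $h$. For $0<a\le\tau_1$,
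$$\limsup\frac{\|z(\tau_1/\varepsilon^2)\|_\star}d\le2C_0e^{C_Ra}\sup_{[\tau_1-a,\tau_1]}\|h\|_{H^1}.\tag{27}$$

*Proof.* The difference $z$ solves (11) with $G=n[u]Bz+n[z]B\tilde u$. Formula (12) gives $|n[z]|\le C\|z\|_\star$. Apply (8) at a fixed time and absorb the terms of order $\varepsilon$, first for $\tilde u=0$ and then in general. This gives
$$|n[z](t)|+\|z(t)\|_{\mathcal V}\le C\|z(t)\|_\star.\tag{28}$$
The same bound holds for admissible data.

(a) Let $u_1$ be the value of $\partial_tu(0)$ given by the equation. For $(\dot u,\dot n)\in L^2(0,1;\mathcal V)\times L^2(0,1)$, put
$$u=u_0+\int_0^t\dot u,\qquad n=n[u_0]+\int_0^t\dot n.$$
Let $\psi$ solve (11) with datum $u_1$ and $G=\dot nBu+nB\dot u$. By Lemma 4(a) and (28), the map $(\dot u,\dot n)\mapsto(\psi,n[\psi])$ is a contraction of a ball of radius $C\|u(0)\|_\star$, with Lipschitz constant $C_R\varepsilon$.

Integrating the equation of the fixed point in time gives (4), and (12) gives $n=n[u]$. Conversely, every strong solution gives a fixed point in this ball on a short interval, which proves uniqueness. Nonnegativity follows from Lemma 4(c). The construction also gives $[\partial_tu]_I\le C_R$.

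(b) The derivative $\partial_tz$ solves (11) with source term
$$\partial_tG=n[\partial_tu]Bz+n[u]B\partial_tz+n[\partial_tz]B\tilde u+n[z]B\partial_t\tilde u.$$
By (28) and (a), for $|I|\le1$,
$$\|G\|_{L^2(I;H)}+\|\partial_tG\|_{L^2(I;H)}\le C_R\big([z]_I+[\partial_tz]_I\big).$$
Apply Lemma 4(b) to the pair $(z,\partial_tz)$.

(c) The preceding bounds verify the hypothesis of Lemma 6. Testing with $e^{-ik\theta}$ gives
$$(\partial_tz)_k=-ik\langle bz,e^{-ik\theta}\rangle=-ikz_k+O(|k|\varepsilon\|z\|),$$
which identifies the second profile. Averaging (26) over $\varepsilon^2s\in[\tau_1-a,\tau_1]$ gives (27). ∎

### 7.1 Stability

**Proof of Theorem 1(c).** Let $\rho$ be the limiting wave. By Proposition 9, the Riesz projection of $L$ at zero has the form $h\mapsto\ell(h)\rho'$, with $\ell$ bounded on $L^2$. For mean-zero $h$,
$$\|e^{\tau L}(h-\ell(h)\rho')\|_{H^1}\le Ce^{-\omega\tau/2}\|h\|\qquad(\tau\ge1).\tag{29}$$
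The constants are the same for all translates of $\rho$.

Let $u^\circ$ be any time translate of $u_{\rm per}$. By (21),
$$\|u^\circ(t+a)-u^\circ(t)\|_\star\le C|a|,\qquad \|u^\circ(a)-u^\circ(0)-a\,\partial_tu^\circ(0)\|\le Ca^2.\tag{30}$$
Fix $R$ with $\|u^\circ\|_\star\le R-1$.

*Claim.* There is $\tau_1$ with the following property. If $\varepsilon$, $|K-K_*|$ and $d=\|u(0)-u^\circ(0)\|_\star$ are small, then $u$ exists up to $t_1=\tau_1/\varepsilon^2$, and for some $|a|\le\|\ell\|d$,
$$\|u(t_1)-u^\circ(t_1+a)\|_\star\le d/2.$$

For fixed $\tau_1$ and small $d$, existence follows from Lemma 11(a) and (26). Suppose the inequality fails along a sequence with $\varepsilon,d\to0$ and $K\to K_*$.

After extraction, $u^\circ$ has as profile a translate of the wave, which we again call $\rho$. The marginals $\mathbb E(u(0)-u^\circ(0))/d$ converge weakly to a mean-zero function $h^0$ with $\|h^0\|\le1$. Choose
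$$a=-\ell(h^0)\,d,\qquad \tilde u=u^\circ(\cdot+a),\qquad z=u-\tilde u.$$
By (30) and (26), Lemma 11(c) applies to $z/d$. Since $\mathbb E\,\partial_tu^\circ(0)\rightharpoonup-\rho'$, the profile $h$ of $z/d$ satisfies
$$h(0)=h^0-\ell(h^0)\rho'.$$

The source term of $z/d$ is
$$n[\tilde u]\,B(z/d)+n[z/d]\,B\tilde u+n[z]\,B(z/d).$$
The last term is $O(d)$, by (28). Lemma 6 therefore gives $\partial_\tau h=Lh$. By (27) and (29),
$$\limsup\|z(t_1)\|_\star/d\le Ce^{-\omega\tau_1/2},$$
with $C$ independent of $\tau_1\ge2$. For large $\tau_1$ this is a contradiction, which proves the claim.

Now iterate the claim. After $m$ steps the distance is at most $2^{-m}d$, and the next phase shift is at most $\|\ell\|2^{-m}d$. The solution is global and the shifts are summable. Estimates (26) and (30) give the stated bound at all intermediate times. ∎

**Proof of stability in Theorem 1(a).** For $K_*<K_c$, (24) gives (29) at $\rho=1$, with $\ell=0$. The same proof applies with $u^\circ=u_\infty$ and $a=0$. ∎

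### 7.2 Instability

**Proof of instability in Theorem 1(a).** Let $K_*>K_c$ and $\omega=\max_k\operatorname{Re}\lambda_k>0$. Let $\Pi$ project the $\theta$-marginal onto the finitely many modes attaining this maximum. The other modes have real part at most some $\omega'<\omega$.

For $z=u-u_\infty$, consider the cone $\|z\|_\star\le A\|\Pi z\|$. Take a sequence with $\varepsilon\to0$, $K\to K_*$, $z(0)$ in the cone, and $d=\|\Pi z(0)\|\to0$. As above, $z/d$ has profile $e^{\tau L}h(0)$. By (16) and (27), at $t_1=\tau_1/\varepsilon^2$,
$$\|\Pi z(t_1)\|/d\to e^{\omega\tau_1},\qquad \limsup\|z(t_1)\|_\star/d\le C_1\big(e^{\omega\tau_1}+Ae^{\omega'\tau_1}\big),$$
where $C_1$ is independent of $A$ and of $\tau_1\ge2$.

Take $A>2C_1$, and then $\tau_1$ large. We conclude that, for small $\varepsilon_0$ and $\delta$, a perturbation in the cone with $0<\|z(0)\|_\star\le\delta$ is again in the cone at time $t_1$, and $\|\Pi z\|$ has at least doubled. Every such perturbation therefore reaches size $\delta$.

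It remains to find data in the cone. Choose a maximizing index $k$, and put
$$\psi(\theta)=\sin k\theta-a_\varepsilon(1-\cos\theta),$$
where $a_\varepsilon$ is fixed by $\langle u_\infty,\psi\rangle=0$. Since $\|u_\infty-1\|\to0$, we have $a_\varepsilon\to0$.

For small $d$, the datum $u_0=(1+d\psi)u_\infty$ is nonnegative and has mass one. As $\psi$ is periodic and $\psi(0)=0$, the firing rate is unchanged. So $u_0$ is admissible, with $\partial_tu(0)=-d\,\psi'b\,u_\infty$. Thus $\|z(0)\|_\star\le Cd$ and $\|\Pi z(0)\|\ge d/2$. These data lie in the cone if $A$ was chosen large enough. ∎

This completes the proof of Theorem 1.

### 7.3 Proof of Theorem 2

(a) The identity $(\partial_tu)_k=-iku_k+O(|k|\varepsilon\|u\|)$ at $t=0$ gives $\|\rho^0\|_{H^1}\le R_0$. For a probability density $\rho$, the drift $Y*\rho$ is bounded in $W^{1,\infty}$ by $\|Y\|_{W^{1,\infty}}$. Standard parabolic estimates show that (2) has a global solution with $\sup_\tau\|\rho\|_{H^1}\le A$, for some $A=A(R_0)\ge R_0$.

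Take $R>8C_0^2A$, and then $a>0$ with $e^{C_Ra}\le2$. By Lemma 11(a), $u$ exists until the first time $\tau^\varepsilon/\varepsilon^2$ at which $\|u\|_\star=R$. By (26), $\tau^\varepsilon\ge a$.

Suppose $\tau^\varepsilon\to\tau_\infty<\infty$ along a subsequence. On $[0,\tau_\infty-a/2]$, Lemma 6 shows that the profile of $u$ solves (2), so it equals $\rho$. Apply (27) at $\tau_\infty-a/2$, and then (26) up to $\tau^\varepsilon$. This gives $R\le8C_0^2A$, a contradiction.

Hence $\tau^\varepsilon\to\infty$, and $u$ and $n[u]$ have profile $\rho$ on every bounded interval. Since $\rho\in L^\infty H^1$, we have $P_M\rho\to\rho$ uniformly. This proves (a).

(b) We use two classical inequalities for probability densities on $\mathbb T$:
$$\int\frac{|\rho'|^2}\rho\ge2\int\rho\log\rho,\qquad \int\rho\log\rho\ge\sum_{k\ge1}\frac{|\rho_k|^2}k.$$
The first is the logarithmic Sobolev inequality [21]. The second is the dual form of the Lebedev–Milin inequality [18], which states that $\log\int e^f\le f_0+\sum_{k\ge1}k|f_k|^2$ for real $f$.

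By (24) and the hypothesis, $km_k\le\beta(\alpha+\gamma)/k\le m_1$ for $k\ge2$. Along (2), therefore,
$$\frac d{d\tau}\int\rho\log\rho=-D\int\frac{|\rho'|^2}\rho+2K_*\sum_{k\ge1}m_k|\rho_k|^2\le-2D\Big(1-\frac{K_*}{K_c}\Big)\int\rho\log\rho.$$
With parabolic smoothing, this gives $\rho(\tau)\to1$ in $H^1$.

Suppose (b) fails along a sequence. Extract a subsequence with weakly convergent marginals, and apply (a). The constant $R$ there does not depend on $\tau_1$. For large $\tau_1$, (27) applied to $z=u-u_\infty$ with $d=1$ gives $\|z(\tau_1/\varepsilon^2)\|_\star<\delta$ for small $\varepsilon$. Theorem 1(a) then gives global existence and exponential convergence, a contradiction. ∎
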